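\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HK}{\mathcal{HK}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\nrp}{NRP}
\DeclareMathOperator{\supp}{supp}

\title{Strictly ergodic models for nilcycle extensions\\ and the optimal cube condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

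\begin{abstract}
Gutman and Lian proved, for finitely generated abelian acting groups, that an ergodic abelian group extension with a nilcycle of degree $k$ over a distal $(2k+2)$-cube uniquely ergodic base has a strictly ergodic model which is a topological group extension and a fibration of order at most $k$. We find the optimal replacement for $2k+2$ for every $k$ and every fibre group: it is $k$ for tori and $k+1$ for all other groups. The models exist for all countable acting groups and without distality. Over a $(k+1)$-cube uniquely ergodic base they are unique, and they exist for every extension of order at most $k$. Over an arbitrary minimal base we give a necessary and sufficient condition. For every disconnected fibre group we construct a nilcycle extension of a distal $k$-cube uniquely ergodic system which has no strictly ergodic distal model at all. The proofs do not use the Host-Kra structure theorem.
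\end{abstract}

\tableofcontents

\section{Introduction.}

In an ergodic system, the \textit{nonconventional averages}
\[
\frac1N\sum_{n=0}^{N-1}f_1(T^nx)\cdots f_k(T^{kn}x)
\]
are governed by a tower of factors $Z_0\leftarrow Z_1\leftarrow\cdots$. The structure theorem of Host and Kra \cite{HK} identifies $Z_k$ with an inverse limit of $k$-step nilsystems.

Gutman and Lian \cite{GL} derived the structure theorem from a result on topological models. Let $Y=X\times_\beta A\to X$ be an ergodic extension by a compact metrizable abelian group $A$. A \textit{nilcycle of degree $k$} is a function on the $(k+1)$-cubes of $X$ which computes the alternating sum of the $A$-coordinates of a random $(k+1)$-cube of $Y$. Their main theorem \cite[Theorem 1.1]{GL} assumes that a nilcycle exists, that the acting group is finitely generated and abelian, and that $X$ is distal and $(2k+2)$-cube uniquely ergodic. It produces a strictly ergodic distal model $M\to X$ which is a topological extension by $A$ and a fibration of order at most $k$.

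Some assumption on the extension is needed. The Morse system is a two-point extension of an odometer and has no strictly ergodic distal model \cite{GW}, although Lindenstrauss \cite{Li} showed that such models exist for $\Z$-actions when $A$ is connected. One would hope that a nilcycle alone suffices over every strictly ergodic distal base. We show that it does not, and we determine exactly how much cube unique ergodicity is needed. Distality and commutativity turn out to be unnecessary.

\begin{thm}[Main Theorem]\label{thm:main}
Let $G$ be a countable group, let $k\ge1$, and let $(X,G)$ be a minimal $(k+1)$-cube uniquely ergodic system. Let $\pi:(Y,\nu,G)\to(X,\mu,G)$ be an ergodic extension of order at most $k$, for example an abelian group extension with a nilcycle of degree $k$. Then $\pi$ has a model $\hat\pi:M\to X$ such that:
\begin{enumerate}
\item $M$ is strictly ergodic and $(k+1)$-cube uniquely ergodic.
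\item $\hat\pi$ is distal and is a fibration of order at most $k$. In particular $\nrp^{[k]}(M\to X)=\triangle$, and $M$ is distal if $X$ is.
\item If $\pi$ is an extension by a compact metrizable group $K$, abelian or not, then $\hat\pi$ is a topological extension by $K$.
\item Every minimal model $M'\to X$ of $\pi$ with $\nrp^{[k]}(M'\to X)=\triangle$ is topologically isomorphic to $M$ over $X$.
\end{enumerate}
\end{thm}

Without any unique ergodicity there is an exact criterion.

\begin{thm}\label{thm:criterion}
Let $G$ be a countable group, $(X,G)$ a minimal system with an ergodic measure $\mu$, and $q:X\to X_k=X/\nrp^{[k]}(X)$ the quotient map. For an ergodic abelian group extension $Y=X\times_\beta A$ the following are equivalent.
\begin{enumerate}
\item $Y\to X$ has a minimal model $M\to X$ which is a topological extension by $A$ and a fibration of order at most $k$.
\item $\beta$ is cohomologous to $\beta'\circ q$, where $X_k\times_{\beta'}A\to X_k$ has a nilcycle of degree $k$.
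\end{enumerate}
Such a model is uniquely ergodic if $X$ is, and distal if $X$ is.
\end{thm}

By a \textit{torus} we mean a finite or countable product of circles. For $k\ge1$ and a compact metrizable abelian group $A\ne\{0\}$, put
\[
m(k,A)=\begin{cases}k&\text{if $A$ is a torus,}\\ k+1&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{thm:sharp}
Let $m=m(k,A)$.
\begin{enumerate}
\item Let $G$ be a countable group and let $(X,G)$ be minimal and $m$-cube uniquely ergodic. Every ergodic extension of $X$ by $A$ with a nilcycle of degree $k$ has a strictly ergodic model which is a topological extension by $A$ and a fibration of order at most $k$.
\item If $m\ge2$, there are a minimal distal $(m-1)$-cube uniquely ergodic $\Z$-system $X$ and an ergodic extension $Y$ of $X$ by $A$, with a nilcycle of degree $k$, which has no such model.
\item If $A$ is disconnected, the system $Y$ in (2) can be chosen so that it is not a measurable factor of any strictly ergodic distal system.
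\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item Cube unique ergodicity, fibrations and $\nrp^{[k]}$ are defined in Subsection \ref{sub:cubes}. Nilcycles and extensions of order at most $k$ are defined in Definition \ref{def:nilcycle}. In a model of an extension the topological base $X$ is kept fixed.
\item For $m=1$ the hypothesis of Theorem \ref{thm:sharp}(1) is just strict ergodicity of $X$, which is necessary.
\item Theorem \ref{thm:sharp}(3) shows that changing the topology of the base does not help when $A$ is disconnected. By Lindenstrauss's theorem it has no analogue for connected $A$.
\end{enumerate}
\end{rem}

The proof has two parts. In Section \ref{sec:dual} we show that the dual functions of an ergodic system generate the algebra of continuous functions of a distal, cube uniquely ergodic model $W_k$ of $Z_k$. In Section \ref{sec:main} we obtain $M$ as a joining of $X$ with $W_k(Y)$. Cubes of high dimension are used only on the systems $W_j$, where their unique ergodicity is proved rather than assumed. This is why the hypothesis on $X$ can be weakened.

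Several ingredients have precedents. Continuity of dual functions was exploited by Host, Kra and Maass \cite{HKM}. Candela and Szegedy \cite{CS} extended the Host-Kra measures to filtered groups and used the topology of dual functions to identify $Z_k$ with a nilspace system for countable nilpotent groups. Ackelsberg, Jamneshan and Shalom \cite{AJS} proved that minimal systems of finite order are uniquely ergodic for countable abelian groups. Proposition \ref{prop:cf} is due to Gutman and Lian \cite{GL2} for $G=\Z$, with one direction from \cite{HSY}. Thus for $G=\Z$ the results of Section \ref{sec:dual} could be quoted from papers which rest on the structure theorem. We prove them directly for all countable groups, using variants of the tricubes and function bundles of \cite{ACS,GL}, so that the application in \cite{GL} is preserved (Remark \ref{rem:hk}). The counterexamples are in Section \ref{sec:sharp}.

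\section{Preliminaries.}

\subsection{Dynamical background.}

Throughout, $G$ is a countable group. Topological systems (t.d.s.) are compact and metrizable, and measure-preserving systems (m.p.s.) are standard. We identify measurable factors with invariant $\sigma$-algebras. Functions are real unless characters are involved.

Let $X$ be a t.d.s. A \textbf{model} of an extension $(Y,\nu)\to(X,\mu)$ is a topological factor map $M\to X$, together with an invariant measure on $M$ and a measurable isomorphism $Y\to M$ over $X$. The map $M\to X$ is a \textbf{topological extension by} a compact group $K$ if $K$ acts on $M$ continuously and freely, commuting with $G$, and $X=M/K$. For a model of a group extension we also ask that the two actions of $K$ correspond. If $K$ is abelian and $M$ is uniquely ergodic, this can be arranged by an automorphism of $K$, since the automorphisms of $Y$ over $X$ are the vertical translations.

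A factor map $\pi:M\to X$ is \textbf{distal} if distinct points of a fibre are never proximal. It is \textbf{isometric} if some continuous invariant function on $M\times_XM$ restricts to a metric on each fibre. We use the following classical facts \cite{dV,F61,Gl}.
\begin{itemize}
\item[(D1)] A distal extension of a minimal system is a union of minimal sets. Hence it is minimal if it has an ergodic measure of full support.
\item[(D2)] A distal factor map $\pi:M\to X$ of minimal systems is open and is a transfinite tower of isometric extensions. Each of these has the form $\tilde M/H\to\tilde M/K$, where $H\le K$ are compact groups acting freely by automorphisms of a minimal system $\tilde M$. Composing the homogeneous measures on the fibres $K/H$ gives a continuous equivariant family of probability measures $(\lambda_x)_{x\in X}$ with $\supp\lambda_x=\pi^{-1}(x)$.
\item[(D3)] A topological group extension of a uniquely ergodic system is uniquely ergodic if the Haar lift of the measure is ergodic.
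\end{itemize}

\begin{lem}\label{lem:rim}
Let $\pi:M\to X$ be a distal factor map with $M$ strictly ergodic. Then $X$ is uniquely ergodic, and $\E(f|X)$ has a continuous version for every $f\in C(M)$. If $\pi$ is a measurable isomorphism, it is a homeomorphism.
\end{lem}
\begin{proof}
For every invariant $\mu$ on $X$, the measure $\int\lambda_x\,d\mu(x)$ is the invariant measure of $M$. This gives the first two claims. If $\pi$ is a measurable isomorphism, almost every $\lambda_x$ is a point mass. By continuity all of them are, so all fibres are singletons.
\end{proof}

\subsection{Dynamical cubespaces.}\label{sub:cubes}

Let $[n]=\{0,1\}^n$, ordered coordinatewise, and let $|v|=\sum_iv_i$ and $[n]^*=[n]\setminus\{\vec0\}$. For $y\in Y^{[n]}$ and $U\subset[n]$ write $y_U=(y_u)_{u\in U}$ and $y_*=y_{[n]^*}$. A \textbf{facet} is a face of codimension one. For $g\in G$, let $g^U\in G^{[n]}$ be $g$ on $U$ and the identity elsewhere. The \textbf{face group} $\cF^n$ is generated by the elements $g^{\{v_i=1\}}$. The \textbf{Host-Kra cube group} $\HK^n$ is generated by $\cF^n$ and the diagonal copy of $G$, which normalizes $\cF^n$.

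For a t.d.s.\ $X$, the space of cubes $C^n(X)$ is the closure of $\{h(x,\dots,x):h\in\HK^n,\ x\in X\}$. Cubes are preserved under composition with morphisms $[l]\to[n]$, that is, maps whose coordinates have the form $0$, $1$, $v_i$ or $1-v_i$. The system $X$ is \textbf{$n$-cube uniquely ergodic} if $C^n(X)$ has exactly one $\HK^n$-invariant probability measure. Put
\[
\nrp^{[k]}(X)=\{(x,x'):(x,x',\dots,x')\in C^{k+1}(X)\},
\]
and $\nrp^{[k]}(M\to X)=\nrp^{[k]}(M)\cap(M\times_XM)$. A minimal t.d.s.\ has \textbf{order $k$} if $\nrp^{[k]}$ is the diagonal $\triangle$. The following hold for minimal $X$.
\begin{itemize}
\item[(C1)] $(C^n(X),\HK^n)$ is minimal \cite[Section 4]{GGY}.
\item[(C2)] $\nrp^{[k]}(X)$ is a closed invariant equivalence relation, and $X_k=X/\nrp^{[k]}(X)$ is the largest factor of order $k$. Factors of systems of order $k$ have order $k$. The system $X$ has order $k$ if and only if every $c\in C^{k+1}(X)$ is determined by $c_*$ \cite[Theorems 3.8 and 7.14, Section 6]{GGY}.
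\item[(C3)] If $X$ has order $k\ge1$, then $X\to X_{k-1}$ is a topological extension by a compact abelian group. This is the weak structure theorem for nilspaces, \cite{ACS}, \cite[Theorem 5.4]{GMV1}, applied as in \cite[Section 7]{GGY}. We use it only in Subsection \ref{sub:tori}.
\end{itemize}

A factor map $\pi:M\to X$ is a \textbf{fibration} if the following holds for all $n$. Whenever $\alpha:[n]\setminus\{\vec1\}\to M$ is a cube on each facet $\{v_i=0\}$ and $c\in C^n(X)$ extends $\pi\circ\alpha$, some cube of $M$ over $c$ extends $\alpha$. A fibration has \textbf{order at most $k$} if two $(k+1)$-cubes with the same image which agree off one vertex are equal. This is the property established in \cite[Section 4]{GL}, and it implies $\nrp^{[k]}(M\to X)=\triangle$.

For distal $M$ the next lemma is in \cite{GLi}. The proof adapts \cite[Lemma 7.12]{GGY}.

\begin{lem}\label{lem:fibration}
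A distal factor map $\pi:M\to X$ of minimal systems is a fibration.
\end{lem}
\begin{proof}
Let $U\subset[n]$ be downward closed. Let $P$ be the set of pairs $(c,\alpha)$ such that $\alpha:U\to M$ is a cube on each face $\{u\le v\}$ with $v\in U$, and $c\in C^n(X)$ extends $\pi\circ\alpha$. Let $P_0\subset P$ be the closed invariant set of pairs which come from cubes of $M$. We show $P_0=P$ by induction on $|U|$. For $U=\emptyset$ this is the surjectivity of $C^n(M)\to C^n(X)$.

Let $w$ be maximal in $U$. By induction some cube $b$ over $c$ agrees with $\alpha$ on $U\setminus\{w\}$. By (C1) a sequence in $\HK^n$ moves $b$ towards a constant cube. Along a subsequence it moves $(c,\alpha)$ towards a pair $(c',\alpha')$ with $c'$ constant and $\alpha'$ constant off $w$. The cube $v\mapsto\alpha'(\min(v,w))$ shows that $(c',\alpha')\in P_0$. Since $P\to C^n(X)$ is distal, the orbit closure of $(c,\alpha)$ is minimal by (D1). Hence it lies in $P_0$.
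\end{proof}

\subsection{The Host-Kra measures.}

The material of this subsection and the next is modelled on \cite{HK,CS}. We include proofs because $G$ is arbitrary. We use the mean ergodic theorem in the following form: the conditional expectation of $f$ on the invariant sets of a group lies in the $L^2$-closed convex hull of the orbit of $f$. In particular it preserves every invariant $\sigma$-algebra and commutes with factor maps.

Write $[n+1]=[n]\times\{0,1\}$, and let $\cN^n$ be the normal closure of the diagonal in $\HK^n$. Then
\begin{align*}
\HK^{n+1}&=\{(h,h')\in\HK^n\times\HK^n:\ h^{-1}h'\in\cN^n\},\\
\cN^{n+1}&=\{(h,h')\in\cN^n\times\cN^n:\ h^{-1}h'\in[\cN^n,\cN^n]\}.
\end{align*}
The first identity follows by comparing generators. In the second, the right side is a normal subgroup containing the diagonal, while $\cN^{n+1}$ contains the pairs $(h,h)$ with $h\in\cN^n$ and their commutators with $1\times\cN^n$. Also $1\times\cN^n\subset\cF^{n+1}$, since $\cN^n$ is generated by the $\cF^n$-conjugates of the diagonal.

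\begin{defn}
Let $(Y,\nu,G)$ be ergodic. Put $\nu^{[0]}=\nu$. Let $\cI^n$ be the $\cN^n$-invariant $\sigma$-algebra of $\nu^{[n]}$, and define $\nu^{[n+1]}$ by
\begin{equation}\label{eq:hk}
\int F_0\otimes F_1\,d\nu^{[n+1]}=\int F_0\,\E(F_1|\cI^n)\,d\nu^{[n]}.
\end{equation}
\end{defn}

By induction $\nu^{[n]}$ is $\HK^n$-invariant, and a factor map $(Y,\nu)\to(X,\mu)$ sends $\nu^{[n]}$ to $\mu^{[n]}$. If $G$ is abelian then $\cN^n$ is the diagonal, and these are the usual Host-Kra measures.

\begin{lem}\label{lem:measures}
\begin{enumerate}
\item $\nu^{[n]}$ is invariant under the symmetries of $[n]$. Its marginal on a face of dimension $l$ is $\nu^{[l]}$.
\item The $\cF^n$-invariant functions are the functions of $y_{\vec0}$. In particular $\nu^{[n]}$ is $\HK^n$-ergodic.
\item If a face $Q$ does not contain the vertex $q$, then $y_Q$ and $y_q$ are independent.
\item Regard $\nu^{[n+2]}$ as the law of $(y_{00},y_{10},y_{01},y_{11})\in(Y^{[n]})^4$. Then $(y_{10},y_{01})$ has law $\nu^{[n+1]}$.
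\item If $Y$ is a t.d.s., then $\nu^{[n]}(C^n(Y))=1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By induction and \eqref{eq:hk}, only the transposition of the last two coordinates of $[n+2]$ needs an argument. Put $\cN'=[\cN^n,\cN^n]$. As $\cN^{n+1}\supset\cN'\times\cN'$, the integral of $F_{00}\otimes F_{10}\otimes F_{01}\otimes F_{11}$ is unchanged when each $F_{ij}$ is projected to the $\cN'$-invariant factor $\Omega$ of $Y^{[n]}$. On $\Omega^2$ the group $\cN^{n+1}$ acts diagonally through the abelian group $\cN^n/\cN'$. So the measure induced on $\Omega^4$ is the second Host-Kra measure of an abelian action. On each ergodic component, it is the relatively independent lift of the law of $(z,z+s,z+t,z+s+t)$ on the Kronecker factor. This law is symmetric in $s$ and $t$.

(2) Averaging $F_0\otimes F_1$ over $1\times\cN^n$ gives $F_0\otimes\E(F_1|\cI^n)=(F_0\E(F_1|\cI^n))\otimes1$. So an $\cF^{n+1}$-invariant function depends only on the lower facet, where it is $\cF^n$-invariant. Now induct.

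(3) By ergodicity $\E(f(y_{\vec0})|\cI^n)=\int f\,d\nu$. Apply \eqref{eq:hk} and (1).

(4) Averaging over the elements $(1,h,1,h)$, $h\in\cN^n$, replaces $F$ by $\E(F|\cI^n)$ in $\int F(y_{10})F'(y_{01})$. That function has the same value at $y_{10}$ and $y_{00}$, and $(y_{00},y_{01})$ has law $\nu^{[n+1]}$.

(5) Suppose the open set $U_0\times U_1$ misses $C^{n+1}(Y)$. For $c\in C^n(Y)$ and $h\in\cN^n$ the pair $(c,hc)$ is a cube, so $1_{U_0}(c)1_{U_1}(hc)=0$. Average over $h$ and use \eqref{eq:hk} and induction.
\end{proof}

\begin{lem}\label{lem:condition}
Let $Q\subset[n]$ be a face, $U\subset[n]$ and $q\in Q\cap U$. Suppose that for every $g\in G$ and every facet $Q'$ of $Q$ with $q\notin Q'$, some element of $\HK^n$ is trivial on $U$ and equals $g^{Q'}$ on $Q$. Then $\E(\Phi(y_Q)|y_U)=\E(\Phi(y_Q)|y_q)$ for all bounded $\Phi$.
\end{lem}
\begin{proof}
These elements do not change conditional expectations given $y_U$. By Lemma \ref{lem:measures}(2), averaging $\Phi(y_Q)$ over the group they generate gives $\E(\Phi(y_Q)|y_q)$.
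\end{proof}

\subsection{The Host-Kra factors.}

A \textbf{tensor} on $U\subset[n]$ is a function $\prod_{u\in U}f_u(y_u)$ with $f_u\in L^\infty(\nu)$. For a bounded function $F$ of $y_*$, put $D_nF=\E_{\nu^{[n]}}(F|y_{\vec0})\in L^\infty(Y)$. If $F$ is a tensor, $D_nF$ is called a \textbf{dual function}. By Lemma \ref{lem:measures}(2), $D_n$ is averaging over $\cF^n$, so it commutes with factor maps. By Lemma \ref{lem:measures}(3), for functions bounded by $1$,
\begin{equation}\label{eq:dual}
\Big\|D_n\bigotimes_{v\ne\vec0}f_v-D_n\bigotimes_{v\ne\vec0}f'_v\Big\|_\infty\le\sum_{v\ne\vec0}\|f_v-f'_v\|_1 .
\end{equation}
Let $\cZ_k(Y)$ be the $\sigma$-algebra generated by the dual functions $D_{k+1}F$, and let $Z_k(Y)$ be the corresponding factor. Part (1) of the next lemma shows that this is the usual definition.

\begin{lem}\label{lem:Z}
Let $f\in L^\infty(Y)$, and let $y$ have law $\nu^{[k+1]}$.
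\begin{enumerate}
\item $f$ is $\cZ_k(Y)$-measurable if and only if $f(y_{\vec0})$ is a.s.\ a function of $y_*$.
\item $\E(f|\cZ_k(Y))=0$ if and only if $\E(f(y_{\vec0})|y_*)=0$, and if and only if $|||f|||_{k+1}^{2^{k+1}}:=\int\prod_vf(y_v)\,d\nu^{[k+1]}$ vanishes.
\item If $f$ is measurable with respect to a factor $X$, then $\E(f|\cZ_k(Y))=\E(f|\cZ_k(X))$. In particular $Z_k(Z_k(Y))=Z_k(Y)$.
\item Neither $D_{k+1}\bigotimes_{v\in[k+1]^*}f_v$ nor $\E(\bigotimes_{v\in[k]}f_v|\cI^k)$ changes when each $f_v$ is replaced by $\E(f_v|\cZ_k(Y))$. In particular $\cI^k\subset\cZ_k(Y)^{[k]}$.
\end{enumerate}
\end{lem}
\begin{proof}
Averages of $F(y_*)$ over $\cF^{k+1}$ are functions of $y_*$. Conversely, $f(y_{\vec0})=F(y_*)$ gives $f=D_{k+1}F$. This proves (1). The first equivalence in (2) follows from (1) and $\int f(y_{\vec0})F(y_*)=\int fD_{k+1}F$. The second follows from $|\int\bigotimes f_v|\le\prod|||f_v|||_{k+1}$, which is obtained by applying the Cauchy-Schwarz inequality to \eqref{eq:hk} in each direction. For (3), note that $\cZ_k(X)\subset\cZ_k(Y)$ and that $|||f-\E(f|\cZ_k(X))|||_{k+1}=0$ in both systems. Part (4) follows from (2) and symmetry.
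\end{proof}

\begin{lem}\label{lem:low}
Let $1\le k\le N$ and $S=\{u\in[N]:|u|\le k\}$, and let $y$ have law $\nu^{[N]}$.
\begin{enumerate}
\item If $Y=Z_k(Y)$, each $y_w$ is a.s.\ a function of the $y_u$ with $u\in S$ and $u\le w$.
\item $\E\big(\prod_{u\in S}f_u(y_u)\,\big|\,\cZ_{k-1}^{[N]}\big)=\prod_{u\in S}\E(f_u|\cZ_{k-1})(y_u)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $|w|>k$, then $w$ is the top vertex of a face of dimension $k+1$. Use Lemma \ref{lem:Z}(1) and induct on $|w|$.

(2) Let $Q$ be a face of codimension at most $k$. Let $\cB_N$ be the product $\sigma$-algebra which is $\cZ_{k-1}$ at the vertices of $Q$ and is the full $\sigma$-algebra elsewhere. We claim that $\E(f(y_w)|\cB_N)=0$ if $w\in Q$ and $\E(f|\cZ_{k-1})=0$. After shrinking $Q$ and applying a symmetry, $w=\vec0$ and $Q=\{\vec0\}\times[N-k]$. For $N=k$ the claim follows from Lemma \ref{lem:Z}(2). For $N>k$ we have $\cB_N=\cB_{N-1}\otimes\cB_{N-1}$. Conditioning on the lower facet sends $F_0\otimes F_1$ to $F_0\E(F_1|\cI^{N-1})$, so it maps $L^2(\cB_N)$ into $L^2(\cB_{N-1})$. The claim follows by induction.

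By linearity we may assume that each $f_u$ is either $\cZ_{k-1}$-measurable or has conditional expectation zero, and that the second case occurs. Choose $w$ maximal among the vertices of the second kind, and let $Q=\{u\ge w\}$. All the other factors are $\cB_N$-measurable, and $\cB_N\supset\cZ_{k-1}^{[N]}$. So both sides of (2) vanish.
\end{proof}

\section{Dual functions and cube uniquely ergodic systems.}\label{sec:dual}

\begin{defn}
For an ergodic system $Y$, let $\cD_k(Y)\subset L^\infty(Y)$ be the closed algebra generated by the dual functions $D_{k+1}F$. Let $W_k(Y)$ be its Gelfand space, so that $C(W_k(Y))=\cD_k(Y)$.
\end{defn}

This algebra is invariant, and it is separable by \eqref{eq:dual}. So $W_k(Y)$ is a t.d.s.\ with an ergodic measure of full support, measurably isomorphic to $Z_k(Y)$. We have $\cD_{k-1}(Y)\subset\cD_k(Y)$. If $X$ is a factor of $Y$ then $\cD_k(X)\subset\cD_k(Y)$, with equality if $X$ contains $Z_k(Y)$, by Lemma \ref{lem:Z}(4).

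\begin{thm}\label{thm:W}
The system $W_k(Y)$ is minimal, distal, of order $k$, and $n$-cube uniquely ergodic for every $n\ge0$.
\end{thm}

The proof is by induction and occupies the next three subsections. The space $W_0(Y)$ is a point. Let $k\ge1$, $W=W_k(Y)$ and $X=W_{k-1}(Y)$, and assume the theorem for $X$. Let $p:(W,\nu)\to(X,\mu)$ be the factor map. We replace $Y$ by $W$, so that $C(W)=\cD_k(W)$ and $C(X)=\cD_{k-1}(W)$. A bar denotes the coordinatewise image under $p$.

\subsection{The cube measures have continuous disintegrations.}

\begin{prop}\label{prop:cmd}
For $n\ge0$ and $\Phi\in C(W^{[n]})$, the function $\E_{\nu^{[n]}}(\Phi|X^{[n]})$ has a version which is continuous on $C^n(X)$.
\end{prop}
\begin{proof}
By linearity and uniform approximation we may assume
\[
\Phi(c)=\prod_{j=1}^r(D_{k+1}F_j)(c_{v_j}),
\]
where $r\ge1$, the $v_j\in[n]$ need not be distinct, and the $F_j$ are tensors of functions bounded by $1$. Put $N=2n+r(k+1)$. Split the last $r(k+1)$ coordinates into blocks $I_1,\dots,I_r$ of size $k+1$, and define
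\[
\iota:[n]\to[N],\qquad\iota(v)=(v,\vec1-v,\vec1).
\]
Let $y$ have law $\nu^{[N]}$. By Lemma \ref{lem:measures}(1) and $n$ applications of Lemma \ref{lem:measures}(4), $c=y\circ\iota$ has law $\nu^{[n]}$.

Let $B_j$ be the face through $\iota(v_j)$ whose free coordinates are $I_j$. Identify it with $[k+1]$ so that $\iota(v_j)$ corresponds to $\vec0$. For $i\in I_j$ the element $g^{\{u_i=0\}}$ is trivial on $\iota([n])$ and on all the other $B_l$. Applying Lemma \ref{lem:condition} to each $B_j$ in turn gives
\begin{equation}\label{eq:phi}
\Phi(c)=\E\Big(\prod_jF_j(y_{B_j})\,\Big|\,c\Big)=\E\Big(\prod_{w\in B}f_w(y_w)\,\Big|\,c\Big),
\end{equation}
where $B=\bigcup_j(B_j\setminus\{\iota(v_j)\})$ and $|f_w|\le1$.

For $w\in B$ put $L_w=\{u\le w\}$. We claim that $y_{L_w}$ is independent of $c$. Let $w\in B_j$, $q=\iota(v_j)$ and $Q=\{u\le q\}$. The facets of $Q$ which avoid $q$ are the sets $Q\cap\{u_i=0\}$ with $q_i=1$. If $i>2n$, the element $g^{\{u_i=0\}}$ is trivial on $\iota([n])$. If $i\le2n$, let $i'\le2n$ satisfy $|i-i'|=n$. Then
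\[
g^{\{u_i=0\}}\,(g^{-1})^{\{u_{i'}=1\}}
\]
is trivial on $\iota([n])$ and equals $g^{\{u_i=0\}}$ on $Q$. By Lemma \ref{lem:condition}, the law of $y_Q$ given $c$ is its law given $y_q$. Since $L_w$ is a face of $Q$ which avoids $q$, the claim follows from Lemma \ref{lem:measures}(3).

Consequently $\E(|\phi|\mid c)=\|\phi\|_1$ for every function $\phi$ of $y_{L_w}$. So an $L^1$-approximation of $f_w(y_w)$ by functions of $y_{L_w}$ bounded by $1$ gives an $L^\infty$-approximation of \eqref{eq:phi}. By Lemma \ref{lem:low}(1), the approximants can be taken to be linear combinations of tensors on $S\cap L_w$. Put $S'=S\cap\bigcup_{w\in B}L_w$. It follows that $\E(\Phi(c)|\bar c)$ is an $L^\infty$-limit of linear combinations of functions
\[
\E\Big(\prod_{u\in S'}\phi_u(y_u)\,\Big|\,\bar c\Big)=\E\Big(\prod_{u\in S'}\E(\phi_u|X)(\bar y_u)\,\Big|\,\bar c\Big),
\]
where the equality is Lemma \ref{lem:low}(2). Each $\bar y_u$ with $u\in S'$ is independent of $\bar c$. So, with a small $L^\infty$-error, we may replace each $\E(\phi_u|X)$ by a continuous function on $X$. The result is continuous in $\bar c$, by the induction hypothesis and Lemma \ref{lem:rim} for the map of $\HK^N$-systems $C^N(X)\to C^n(X)$, $x\mapsto x\circ\iota$.
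\end{proof}

Since $\mu^{[n]}$ has full support in $C^n(X)$, we obtain a continuous disintegration $b\mapsto\nu^b$ of $\nu^{[n]}$ over $C^n(X)$. By continuity it is equivariant everywhere, and each $\nu^b$ is carried by the fibre of $C^n(W)$ over $b$.

\subsection{The extension $W\to X$ is isometric.}

For $F\in C(W^{[k]^*})$ we have $D_kF\in C(X)$. So $\int F\,d\kappa_x=D_kF(x)$ defines a continuous equivariant family of probability measures $\kappa_x$ on $W^{[k]^*}$. Write $\|\cdot\|_x$ for the norm of $L^2(\kappa_x)$.

Fix $F_1\in C(W^{[k]})$. For $F\in C(W^{[k]^*})$ put
\[
\ell_F=D_{k+1}(F\otimes F_1)=\E_{\nu^{[k]}}\big(F\cdot\E(F_1|\cI^k)\,\big|\,y_{\vec0}\big)\in C(W).
\]
The inequality $|\ell_F(w)|\le\|F_1\|_\infty\|F\|_{pw}$ holds almost everywhere, hence everywhere. So for every $w$ there is a unique $\xi_w\in L^2(\kappa_{pw})$ with $\ell_F(w)=\langle\xi_w,F\rangle$ for all $F$. Since $\E(F_1|\cI^k)$ is invariant under the diagonal action, $\xi_{gw}=\xi_w\circ g^{-1}$. Hence
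\[
d(w,w')=\|\xi_w-\xi_{w'}\|_{pw}\qquad(pw=pw')
\]
is an invariant Borel pseudometric on the fibres.

\begin{prop}\label{prop:iso}
The function $d$ is continuous on $W\times_XW$.
\end{prop}
\begin{proof}
The function $\|\xi_w\|^2=\sup_F(2\ell_F(w)-\|F\|_{pw}^2)$ is invariant and lower semicontinuous. So it equals a constant $r^2$ on a set $W'$ of full measure, and is at most $r^2$ everywhere. The continuous function
\[
e_F(w)=r^2-2\ell_F(w)+\|F\|^2_{pw}
\]
therefore satisfies $e_F(w)\ge\|\xi_w-F\|_{pw}^2$, with equality on $W'$. Also $e_{F\circ g^{-1}}(gw)=e_F(w)$. For a finite set $\cE$ of functions put $e_{\cE}=\min_{F\in\cE}e_F$.

Fix $\varepsilon>0$. The function $w\mapsto\nu^{pw}\{w':d(w,w')<\varepsilon\}$ is invariant. It is positive almost everywhere because each $L^2(\kappa_x)$ is separable. So it is almost everywhere a constant $\delta>0$. As $\inf_Fe_F=0$ on $W'$, even over a countable dense set of $F$, there is a finite $\cE$ with $\int e_{\cE}\,d\nu<\delta\varepsilon^2$. The set
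\[
\Big\{x\in X:\int e_{\cE}\,d\nu^x<\delta\varepsilon^2\Big\}
\]
is then nonempty, and it is open by Proposition \ref{prop:cmd}. Finitely many of its translates cover the minimal system $X$. After adding the corresponding translates to $\cE$, we may assume that it is all of $X$.

For almost every $w\in W'$ the $\varepsilon$-ball around $w$ has $\nu^{pw}$-measure $\delta$, so it contains a point $w'$ with $e_{\cE}(w')<\varepsilon^2$. Thus $e_{\cE}(w)\le4\varepsilon^2$. By continuity this holds for all $w$. Hence every point of $W\times_XW$ has a neighbourhood on which $\|\xi_w-F\|_{pw}<3\varepsilon$ and $\|\xi_{w'}-F'\|_{pw}<3\varepsilon$ for some fixed $F,F'\in\cE$. There $d$ is within $6\varepsilon$ of the continuous function $\|F-F'\|_{pw}$.
\end{proof}

Let $F_1$ run over a countable dense subset of $C(W^{[k]})$. By \eqref{eq:dual}, the resulting functions $\ell_F$ separate the points of $W$. So a weighted sum of the resulting pseudometrics is a continuous invariant metric on the fibres, which we again call $d$. Thus $W\to X$ is isometric and $W$ is distal. By (D1), $W$ is minimal.

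\subsection{The system $W$ is cube uniquely ergodic and has order $k$.}

For $c,c'\in C^n(W)$ with $\bar c=\bar c'$ put $K_\varepsilon(c,c')=\max(0,\varepsilon-\max_vd(c_v,c'_v))$. The function $c\mapsto\int K_\varepsilon(c,c')\,d\nu^{\bar c}(c')$ is continuous and invariant, so by (C1) it is a constant $z_\varepsilon$. Taking $c\in\supp\nu^{\bar c}$ shows that $z_\varepsilon>0$.

Let $\lambda$ be an invariant probability measure on $C^n(W)$. By induction it projects to $\mu^{[n]}$. Therefore the invariant probability measure
\[
\lambda_\varepsilon=z_\varepsilon^{-1}\int K_\varepsilon(c,\cdot)\,\nu^{\bar c}\,d\lambda(c)
\]
is at most $\varepsilon z_\varepsilon^{-1}\nu^{[n]}$. As $\nu^{[n]}$ is ergodic, $\lambda_\varepsilon=\nu^{[n]}$. But $\lambda_\varepsilon\to\lambda$ as $\varepsilon\to0$, so $\lambda=\nu^{[n]}$.

Finally, $c\mapsto c_*$ is a distal factor map from the strictly ergodic system $C^{k+1}(W)$ onto its image. It is a measurable isomorphism by Lemma \ref{lem:Z}(1), and so it is injective by Lemma \ref{lem:rim}. Thus $W$ has order $k$. This proves Theorem \ref{thm:W}.\qed

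\begin{rem}\label{rem:hk}
For finitely generated $G$, minimal systems of order $k$ are inverse limits of nilsystems by the topological theorem of \cite{GMV3}. So Theorem \ref{thm:W} yields the Host-Kra structure theorem, as in \cite[Section 5]{GL}.
\end{rem}

\subsection{A characterization of cube unique ergodicity.}

\begin{cor}\label{cor:auto}
Let $V$ be a minimal t.d.s.\ of order $k$ with an ergodic measure. Then $C(V)=\cD_k(V)$, so $V=W_k(V)$. If $V$ is a measurable factor of an ergodic system $Y$, then $C(V)\subset\cD_k(Y)$.
\end{cor}
\begin{proof}
Let $f\in C(V)$. By (C2) and Tietze's theorem, $f(c_{\vec0})=F(c_*)$ on $C^{k+1}(V)$ for some $F\in C(V^{[k+1]^*})$. By Lemma \ref{lem:measures}(5), $f=D_{k+1}F\in\cD_k(V)$. The resulting factor map $W_k(V)\to V$ is a measurable isomorphism. Apply Lemma \ref{lem:rim}.
\end{proof}

\begin{prop}\label{prop:cf}
Let $k\ge0$. A minimal t.d.s.\ $X$ is $(k+1)$-cube uniquely ergodic if and only if it is uniquely ergodic and $\cD_k(X)\subset C(X)$.
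\end{prop}
\begin{proof}
Suppose $X$ is $(k+1)$-cube uniquely ergodic. It has an invariant measure, and distinct ergodic measures would give distinct Host-Kra measures. So it has a unique invariant measure $\mu$. Let $W=W_k(X)$, and let $p:X\to W$ be the measurable factor map. Let $J\subset X\times W$ be the support of the graph measure of $p$. It is a distal extension of $X$, so it is minimal by (D1).

Define a continuous equivariant family of $\cF^{k+1}$-invariant measures $\kappa_w$ on $X^{[k+1]^*}$ by $\int F\,d\kappa_w=D_{k+1}F(w)$. Then $\mu^{[k+1]}=\int\delta_x\times\kappa_{p(x)}\,d\mu(x)$. By continuity, $\delta_x\times\kappa_w$ is carried by $C^{k+1}(X)$ for every $(x,w)\in J$. So for every invariant measure $\lambda$ on $J$,
\begin{equation}\label{eq:J}
\int\delta_x\times\kappa_w\,d\lambda(x,w)=\mu^{[k+1]}.
\end{equation}
By Lemma \ref{lem:Z}(1) there is a Borel map $\Psi$ with $\Psi(x_*)=p(x_{\vec0})$ almost surely. Thus $\Psi=w$ holds $\kappa_w$-a.s.\ for $p_*\mu$-a.e.\ $w$. The second marginal of $\lambda$ is $p_*\mu$, because $W$ is uniquely ergodic. Now \eqref{eq:J} gives $p(x)=w$ for $\lambda$-a.e.\ $(x,w)$. So $J$ is uniquely ergodic, and $J\to X$ is a homeomorphism by Lemma \ref{lem:rim}. Hence $p$ has a continuous version.

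For the converse, we show that $C^n(X)$ is uniquely ergodic by induction on $n\le k+1$. Let $n\le k$, and let $\lambda$ be invariant on $C^{n+1}(X)$. Both of its marginals on $X^{[n]}$ are $\mu^{[n]}$. Averaging over $\cN^n\times\cN^n$ gives
\[
\int F_0\otimes F_1\,d\lambda=\int\E(F_0|\cI^n)\otimes\E(F_1|\cI^n)\,d\lambda.
\]
By Lemma \ref{lem:Z}(4) the right side depends only on the image of $\lambda$ in $C^{n+1}(W_k(X))$. That image is unique by Theorem \ref{thm:W}.
\end{proof}

\section{Proof of the main theorem.}\label{sec:main}

\subsection{Definitions.}

\begin{defn}\label{def:nilcycle}
An ergodic extension $Y\to X$ has \textbf{order at most $k$} if the factors $X$ and $Z_k(Y)$ together generate $Y$.

Let $Y=X\times_\beta A$ be an ergodic abelian group extension, with $g(x,a)=(gx,a+\beta(g,x))$ and $\nu=\mu\times m_A$, where $m_A$ is Haar measure. Put $\theta(\mathbf a)=\sum_{v\in[k+1]}(-1)^{|v|}a_v$. A \textbf{nilcycle of degree $k$} is a Borel map $\rho:X^{[k+1]}\to A$ such that
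\begin{equation}\label{eq:nil}
\theta(\mathbf a)=\rho(c)\qquad\text{for $\nu^{[k+1]}$-a.e.\ }(c,\mathbf a).
\end{equation}
\end{defn}

\begin{rem}
In \cite{GL} a nilcycle satisfies three conditions. The third says that the conditional measures of $\nu^{[k+1]}$ over $X^{[k+1]}$ are Haar measures of cosets of a closed subgroup of $\ker\theta$, with $\rho$ giving the value of $\theta$ on these cosets. It implies \eqref{eq:nil}. Conversely, \eqref{eq:nil} implies all three conditions. Antisymmetry follows from Lemma \ref{lem:measures}(1). Additivity under glueing, for two adjacent facets of a $\mu^{[k+2]}$-random cube, follows from Lemma \ref{lem:measures}(4). The coset structure follows from the ergodicity of $\nu^{[k+1]}$ and Mackey's description of ergodic measures on group extensions \cite{Zi}.
\end{rem}

\begin{lem}\label{lem:order}
An ergodic abelian group extension with a nilcycle of degree $k$ has order at most $k$.
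\end{lem}
\begin{proof}
Let $\chi\in\hat A$. By \eqref{eq:nil}, $\chi(a_{\vec0})$ is an $L^2(\nu^{[k+1]})$-limit of linear combinations of functions $f(x_{\vec0})F(y_*)$. Conditioning on $y_{\vec0}$ shows that $\chi(a)$ is a limit of linear combinations of the functions $f\cdot D_{k+1}F$.
\end{proof}

Assume now the hypotheses of Theorem \ref{thm:main}, and put $W=W_k(Y)$. Let $M\subset X\times W$ be the support of the image of $\nu$, and let $\hat\pi$ be the first projection. Thus $C(M)$ is the closed subalgebra of $L^\infty(Y)$ generated by $C(X)$ and $\cD_k(Y)$. Since $\pi$ has order at most $k$, the map $\hat\pi$ is a model of $\pi$.

\subsection{The extension $M\to X$ is a strictly ergodic fibration of order at most $k$.}

As $W$ is distal, so is $\hat\pi$. Hence $M$ is minimal by (D1), and $\hat\pi$ is a fibration by Lemma \ref{lem:fibration}. It has order at most $k$ because $W$ has order $k$. This proves part (2) of the theorem.

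By Proposition \ref{prop:cf}, $\cD_k(X)$ lies in both $C(X)$ and $C(W)$. So there are continuous factor maps $q:X\to W_k(X)$ and $q':W\to W_k(X)$, with $q(x)=q'(w)$ on $M$. Let $\lambda$ be an ergodic measure on $M$. Its marginals are $\mu$ and the unique invariant measure $\nu_W$ of $W$. Let $f\in C(X)$ and $\phi\in C(W)$, and write $\E(f|\cZ_k(X))=\tilde f\circ q$. The function $\phi$ is $\cZ_k(M,\lambda)$-measurable. So Lemma \ref{lem:Z}(3), applied to $(M,\lambda)\to X$, gives
\[
\int f(x)\phi(w)\,d\lambda=\int\tilde f(q(x))\phi(w)\,d\lambda=\int(\tilde f\circ q')\,\phi\,d\nu_W.
\]
The right side does not depend on $\lambda$, so $M$ is uniquely ergodic. Since $\cD_k(M)=\cD_k(Y)\subset C(M)$, Proposition \ref{prop:cf} completes the proof of part (1).

\subsection{The model respects group extensions and is unique.}

Suppose $\pi$ is an extension by $K$. The vertical action of $K$ fixes $C(X)$ and preserves $\cD_k(Y)$, where it is norm-continuous by \eqref{eq:dual}. So $K$ acts continuously on $M$, commuting with $G$. The action is faithful, and the fixed set of each element is closed and $G$-invariant, so the action is free. By Lemma \ref{lem:rim}, $M/K$ is strictly ergodic. The map $M/K\to X$ is distal and is a measurable isomorphism, so by the same lemma it is a homeomorphism. This proves part (3).

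Let $M'$ be as in part (4), and regard $C(M')$ as a subalgebra of $L^\infty(Y)$. The hypothesis says that $M'\to X\times M'_k$ is injective. By Corollary \ref{cor:auto}, $C(M'_k)\subset\cD_k(Y)$. So $C(M')\subset C(M)$. The resulting map $M\to M'$ over $X$ is distal and is a measurable isomorphism, hence a homeomorphism. This proves Theorem \ref{thm:main}.\qed

\subsection{Arbitrary minimal bases.}

\begin{lem}\label{lem:pullback}
Let $V$ be a minimal t.d.s.\ of order $k$ with an ergodic measure, and let $V\to V/A$ be a topological extension by a compact abelian group $A$.
\begin{enumerate}
\item The extension $V\to V/A$ has a nilcycle of degree $k$.
\item Let $X$ be minimal and let $Y=X\times_\beta A$ be ergodic. Suppose $\phi:Y\to V$ is an $A$-equivariant measurable factor map, and the induced map $X\to V/A$ has a continuous version. Then $M=X\times_{V/A}V$ is a minimal model of $Y\to X$, a topological extension by $A$, and a fibration of order at most $k$.
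\end{enumerate}
\end{lem}
\begin{proof}
(1) By Corollary \ref{cor:auto} the measure of $V$ is unique, so it is a Haar lift. Let $L\le A^{[k+1]}$ be the stabilizer of $C^{k+1}(V)$. By (C1), $\mathbf a\in L$ as soon as $\mathbf a$ moves one cube to a cube. Testing on a constant cube shows that $L$ is closed under composition with morphisms of $[k+1]$. Let $\sigma_i$ set the $i$-th coordinate to $1$. Applying $\mathbf a\mapsto\mathbf a-\mathbf a\circ\sigma_i$ for $i=1,\dots,k+1$ turns $\mathbf a\in L$ into the element which is $\theta(\mathbf a)$ at $\vec0$ and zero elsewhere. As $V$ has order $k$, we get $\theta(\mathbf a)=0$. So in the coordinates given by a Borel section, $\theta$ is constant on the fibres of $C^{k+1}(V)\to C^{k+1}(V/A)$.

(2) The map $(\pi,\phi):Y\to M$ is bijective on almost every fibre over $X$. It carries $\nu$ to the Haar lift of $\mu$, which has full support. So $M$ is a model, and it is minimal by (D1). By Lemma \ref{lem:fibration} the map $M\to X$ is a fibration, and it has order at most $k$ because $V$ has order $k$.
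\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Assume (2), and put $Y'=X_k\times_{\beta'}A$. This is an $A$-equivariant factor of $Y$. By Corollary \ref{cor:auto} and Theorem \ref{thm:W}, Theorem \ref{thm:main} applies to $Y'\to X_k$. Its model $V\subset X_k\times W_k(Y')$ has order $k$. Now (1) follows from Lemma \ref{lem:pullback}(2).

Assume (1). The group $A$ acts on $M_k$, and it acts freely because $\nrp^{[k]}(M\to X)=\triangle$. The quotient $M_k/A$ is a factor of $X$ of order $k$ which lies above $X_k$, so it equals $X_k$. By Lemma \ref{lem:pullback}(1), $M_k=X_k\times_{\beta'}A$ has a nilcycle of degree $k$. The map $Y\to M_k$ has the form $(x,a)\mapsto(q(x),a+b(x))$, so $\beta$ is cohomologous to $\beta'\circ q$.

The last assertion follows from (D3) and the distality of group extensions.
\end{proof}

\subsection{Extensions by tori.}\label{sub:tori}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
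By Theorem \ref{thm:main} we may assume that $A$ is a torus and $X$ is $k$-cube uniquely ergodic. Let $W=W_k(Y)$. As above, $A$ acts continuously on $W$, and the action is faithful by Lemma \ref{lem:order}. By (C3), $W_{k-1}=W/U$ for a compact abelian group $U$ of automorphisms of $W$; here $W_{k-1}$ denotes $W/\nrp^{[k-1]}(W)$.

We claim that $A$ and $U$ commute. Let $Q$ be a facet of $[k+1]$, and let $Q'$ be an edge which meets it in one vertex. For $a\in A$ and $u\in U$, the maps $a^Q$ and $u^{Q'}$ send constant cubes to cubes, since $(aw,w)\in C^1(W)$ and $(uw,w,\dots,w)\in C^k(W)$. They commute with $\HK^{k+1}$, so they preserve $C^{k+1}(W)$. Their commutator acts as $[a,u]$ at one vertex and trivially elsewhere. As $W$ has order $k$, we get $[a,u]=1$.

So $B=AU$ is a compact abelian group of automorphisms, and it acts freely by minimality. The system $W/B$ has order $k-1$, being a factor of $W/U$. It is also a measurable factor of $Y/A=X$. By Corollary \ref{cor:auto} and Proposition \ref{prop:cf},
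\[
C(W/B)\subset\cD_{k-1}(X)\subset C(X).
\]
Since $\hat A$ is free, $B=A\times B'$ for a closed subgroup $B'$. Apply Lemma \ref{lem:pullback}(2) to $V=W/B'$, and then (D3).
\end{proof}

\section{The cube condition is optimal.}\label{sec:sharp}

In this section $G=\Z$, with generator $T$.

\subsection{Affine systems.}

Let $B$ be a torus and $E$ an ergodic system. Choose $\alpha\in B$ such that $\chi(\alpha)$ is not an eigenvalue of $E$ for any character $\chi\ne1$. Almost every $\alpha$ will do. Let $B^j$ carry the map
\[
T(x_1,\dots,x_j)=(x_1+\alpha,\ x_2+x_1,\ \dots,\ x_j+x_{j-1}).
\]
This system is ergodic for Haar measure and its eigenvalues are the numbers $\chi(\alpha)$. So $B^j\times E$ is ergodic. Along an orbit each coordinate is a polynomial of degree at most $j$, so its alternating sum over a $(j+1)$-cube vanishes. In particular, if $E$ is a minimal rotation, then $B^j\times E$ is a minimal distal t.d.s.\ of order $\max(j,1)$.

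\begin{lem}\label{lem:affine}
\begin{enumerate}
\item For $j\ge1$, the factor $B^{j-1}\times E$ of $B^j\times E$ contains $Z_{j-1}(B^j\times E)$.
\item If a strictly ergodic system $X$ has a topological factor $P$ of finite order which contains $Z_{j-1}(X)$, then $X$ is $j$-cube uniquely ergodic.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume $j\ge2$. Let $f=\psi\otimes u$, where $u\in L^\infty(E)$ and $\psi$ is a character of $B^j$ with last component $\chi\ne1$. Put $\Delta_nf=(f\circ T^n)\bar f$. The function $\Delta_{n_1}\cdots\Delta_{n_{j-1}}\psi$ is a constant times $\chi(x_1)^{n_1\cdots n_{j-1}}$. So $\int\Delta_{n_1}\cdots\Delta_{n_{j-1}}f=0$ when all $n_i\ne0$. Since $|||f|||_j^{2^j}$ is the iterated Ces\`aro limit of the squared moduli of these integrals \cite{HK}, it vanishes. Such functions $f$ span the orthogonal complement of $L^2(B^{j-1}\times E)$.

(2) For large $l$ we have $\cD_{j-1}(X)=\cD_{j-1}(P)\subset\cD_l(P)=C(P)$ by Corollary \ref{cor:auto}. Apply Proposition \ref{prop:cf}.
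\end{proof}

\subsection{Extensions without a model of order at most $k$.}

Furstenberg \cite{F61} constructed an irrational $\gamma$ and a measurable $h_0:\mathbb R/\Z\to\mathbb R$ with no continuous version, such that $\partial h_0(t)=h_0(t+\gamma)-h_0(t)$ has a continuous version. Twisting by such coboundaries is a known way to separate measurable and topological nilfactors; see \cite{Ak}. Let $R$ denote the rotation by $\gamma$, and write $e(s)=e^{2\pi is}$.

For $r\ne0$, the function $e(rh_0)$ has no continuous version on any interval. Otherwise, by translating the interval, it would have a continuous version $e(nt+v(t))$ on the whole circle, with $n\in\Z$ and $v$ real and continuous. Then $r\partial h_0-\partial v-n\gamma$ would be continuous and integer-valued, with integral $-n\gamma$. So $n=0$ and $rh_0-v$ would be constant, which is false.

Let $C$ be a torus, and put $h=(r_ih_0)_i:R\to C$ with rationally independent real numbers $r_i$. Then $\partial h$ has a continuous version, while
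\begin{equation}\label{eq:wild}
\text{for $1\ne\chi\in\hat C$, the function $\chi\circ h$ has no continuous version on any interval.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Embed $A$ in a torus $B$, taking $B=A$ if $A$ is a torus. Let $Y=B^k\times R$, with $A$ translating $x_k$, and let $X^0=Y/A$. By Lemma \ref{lem:pullback}(1), $Y\to X^0$ has a nilcycle of degree $k$. The system $X^0=P\times C$ is a continuous skew product, where
\[
(P,C)=\begin{cases}(B^{k-1}\times R,\ B/A)&\text{if $A$ is not a torus,}\\ (A^{k-2}\times R,\ A)&\text{if $A$ is a torus.}\end{cases}
\]
Subgroups of free abelian groups are free, so $C$ is a torus in both cases. By Lemma \ref{lem:affine}(1), $P$ contains $Z_{m-2}(X^0)$.

Let $X$ be the conjugate of $X^0$ by $(p,z)\mapsto(p,z+h(t))$, where $t$ is the $R$-coordinate of $p$. It is again a continuous skew product over $P$. So it is distal and strictly ergodic, and it is $(m-1)$-cube uniquely ergodic by Lemma \ref{lem:affine}(2). We regard $Y$ as an extension $X\times_\beta A$ of $X$.

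We claim that $C$ acts trivially on $X_k$. By Corollary \ref{cor:auto},
\[
C(X_k)\subset\cD_k(X)=\cD_k(X^0)=C(X^0).
\]
If the action were nontrivial, some nonzero continuous complex function on $X_k$ would transform under $C$ by a character $\chi\ne1$. It would be continuous on both $X$ and $X^0$. So $f(p)\chi(z+h(t))=f^0(p)\chi(z)$ almost everywhere, with $f,f^0$ continuous and $f\ne0$. By Fubini's theorem this contradicts \eqref{eq:wild}.

Suppose now that $Y\to X$ has a model as in part (1). By Theorem \ref{thm:criterion}, $\beta$ is cohomologous to a $C$-invariant cocycle.

If $A$ is a torus, then $\beta=z$ in the coordinates of $X^0$. So every constant $c=\beta(p,z+c)-\beta(p,z)$ is a coboundary. Then $X$ has uncountably many eigenvalues, which is impossible.

If $A$ is not a torus, the $C$-invariant cocycle lets us lift the action of $C$ to a measurable action by automorphisms of $Y$. These fix $P$, so each of them moves $x_k$ by a $T$-invariant function, that is, by a constant $s(c)\in B$. The map $s$ is a measurable homomorphism, hence continuous, and it is a section of $B\to B/A$. So $A$ is a quotient of $B$, and is therefore a torus. This is a contradiction.
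\end{proof}

\subsection{An obstruction to strictly ergodic distal models.}

The next proposition strengthens the observation that the Morse system has no strictly ergodic distal model \cite{Li,GW}. The argument about finite covers goes back to Sacker and Sell; see \cite{MWW}.

\begin{prop}\label{prop:obstruction}
Let $(M,T)$ be strictly ergodic and distal, with maximal equicontinuous factor $P_1$. Let $f:M\to S^1$ be measurable and take finitely many values. If $u=(f\circ T)/f$ is $P_1$-measurable, then so is $f$.
\end{prop}
\begin{proof}
Let $(P_\eta)$ be the canonical Furstenberg tower of $M$. Thus $P_0$ is a point, $P_{\eta+1}$ is the largest isometric extension of $P_\eta$ below $M$, and inverse limits are taken at limit ordinals. Recall \cite[Chapter V]{dV} that for a distal map $P\to P'$ of minimal systems, the largest intermediate isometric extension is the quotient of $P$ by the relative regionally proximal relation. That relation consists of the limits of pairs $(T^{n_i}y_i,T^{n_i}y_i')$, where $y_i,y_i'$ lie in a common fibre and $\operatorname{dist}(y_i,y_i')\to0$.

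\textit{Step 1: for $\eta\ge1$ the fibres of $P_{\eta+1}\to P_\eta$ are connected.} Otherwise, in the notation of (D2), $H$ lies in a proper open subgroup of $K$. This gives a nontrivial intermediate finite extension $\sigma:P\to P_\eta$, in which distinct points of a fibre are at distance greater than some $r>0$. Choose $0<\varepsilon<r$ such that $T$ and $T^{-1}$ send $\varepsilon$-close points to $r$-close points. By compactness there is $\delta>0$ such that
\[
\operatorname{dist}(y,y')\le r\ \text{ and }\ \operatorname{dist}(\sigma y,\sigma y')\le\delta\quad\Longrightarrow\quad\operatorname{dist}(y,y')<\varepsilon.
\]
There is $\zeta<\eta$ such that sufficiently close points of $P_\eta$ in a common fibre over $P_\zeta$ stay $\delta$-close at all times. Indeed, take the predecessor of $\eta$ if there is one, and otherwise take $\zeta$ so that all fibres have diameter at most $\delta$. By induction on time, sufficiently close points of $P$ in a common fibre over $P_\zeta$ stay $\varepsilon$-close at all times. So the fibres of $P\to P_{\zeta+1}$ have diameter at most $\varepsilon$. But they contain the fibres of $\sigma$, a contradiction.

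\textit{Step 2.} By ergodicity, every solution of $f'\circ T=uf'$ is a constant multiple of $f$. Let $\tau\ge1$ be least such that $f$ is $P_\tau$-measurable, and suppose $\tau>1$. If $\tau$ is a limit, then $\E(f|P_\eta)$ is a nonzero solution for some $1\le\eta<\tau$, contradicting the choice of $\tau$. So $\tau=\eta+1$ with $\eta\ge1$.

Let $d$ be the invariant metric on the fibres of $p:P_\tau\to P_\eta$. By unique ergodicity the conditional measures are the homogeneous measures $\lambda_x$. Put
\[
f_\varepsilon(y)=z_\varepsilon^{-1}\int\max(0,\varepsilon-d(y,y'))\,f(y')\,d\lambda_{py}(y'),
\]
where the constant $z_\varepsilon$ normalizes the kernel. Then $f_\varepsilon\circ T=uf_\varepsilon$, and $f_\varepsilon\to f$ in $L^2$. So $f$ is a multiple of some $f_\varepsilon$, which is continuous on each fibre. The fibres are connected, the measures $\lambda_x$ have full support in them, and $f$ has finitely many values. So $f$ is $P_\eta$-measurable, a contradiction.
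\end{proof}

\subsection{Extensions without any strictly ergodic distal model.}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(3)]
Here $m=k+1$. Let $\Z_2$ be the dyadic odometer, and let $t_j$ be the $j$-th digit of $t\in\Z_2$. Choose $a_0,a_1,\dots\in A$ so that every point of $A$ is a limit point of the sequence $a_{j+1}-2a_j$. Define a Morse-type system by
\[
E=\Z_2\times_\omega A,\qquad\omega(t)=\sum_{j\ge0}\big((t+1)_j-t_j\big)a_j .
\]
The sum is finite for $t\ne-1$.

Suppose $\chi(\omega(t))=\lambda\,u(t+1)/u(t)$, with $\chi\in\hat A$, $\lambda$ constant and $|u|=1$. On the set $\{t_j=0\}$, which has measure $1/2$, iterating $2^j$ times gives $\chi(a_j)\lambda^{-2^j}=u(t+2^j)/u(t)$. The right side tends to $1$ in measure. So $\chi(a_j)\lambda^{-2^j}\to1$, whence $\chi(a_{j+1}-2a_j)\to1$ and $\chi=1$. Thus $E$ is ergodic, and all its eigenfunctions come from $\Z_2$.

We claim that $E$ is not a measurable factor of a strictly ergodic distal system $M$. Suppose it is. The characters of $\Z_2$ are eigenfunctions with finitely many values, so they are $P_1$-measurable by Proposition \ref{prop:obstruction}. As $A$ is disconnected, it has a character $\chi\ne1$ of finite order. For $f(t,a)=\chi(a)$, the quotient $(f\circ T)/f=\chi(\omega(t))$ is then $P_1$-measurable. By the same proposition $f$ is $P_1$-measurable, so its spectral measure is discrete. But $f$ is orthogonal to every eigenfunction of $E$. This proves the claim.

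Embed $A$ in a torus $B$, and let $Y=B^k\times E$. By the claim, $Y$ is not a measurable factor of any strictly ergodic distal system. Replace the coordinate $x_k$ by $z=x_k-a$. This exhibits $Y$ as $X\times_\omega A$, where $X$ is the extension of $P=B^{k-1}\times\Z_2$ by $B$ given by
\[
z\mapsto z+x_{k-1}-\omega(t),
\]
with $x_0=\alpha$ if $k=1$. The alternating sum of $x_k$ over a $(k+1)$-cube vanishes, so $\theta(\mathbf a)=-\theta(\mathbf z)$ almost surely. Hence $Y\to X$ has a nilcycle of degree $k$.

By Lindenstrauss's theorem \cite{Li}, a measurable cocycle from $\Z_2$ to a circle is cohomologous to a continuous one. Applying this in each coordinate, $\omega$ is cohomologous to a continuous cocycle when regarded as $B$-valued. So after a change of variable $z\mapsto z+b(t)$, the system $X$ is a continuous skew product over $P$. It is ergodic, hence strictly ergodic and distal. By Lemma \ref{lem:affine}(1), the $\cZ_{k-1}(X)$-measurable functions are invariant under translations of $x_k$, that is, of $z$. So $P$ contains $Z_{k-1}(X)$, and $X$ is $k$-cube uniquely ergodic by Lemma \ref{lem:affine}(2).
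\end{proof}

\section*{Glossary}
\begin{tabular}{ll}
$\HK^n,\ \cF^n,\ \cN^n$ & Cube group, face group, normal closure of the diagonal.\\
$C^n(X),\ X_k$ & Dynamical cubes, largest topological factor of order $k$.\\
$\nu^{[n]},\ \cI^n$ & Host-Kra measure, its $\cN^n$-invariant $\sigma$-algebra.\\
$D_nF,\ Z_k(Y)$ & Dual function, Host-Kra factor.\\
$\cD_k(Y),\ W_k(Y)$ & Algebra generated by the $D_{k+1}F$, its Gelfand space.\\
$\theta,\ \rho$ & Alternating sum over a $(k+1)$-cube, nilcycle.
\end{tabular}

\end{document}
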